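\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FF}{\mathbb F}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}

\title{Amalgamation of arbitrary families of types in
pseudo-algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatzidakis reduced the amalgamation of two types in a PAC field to a
problem about its absolute Galois group. We determine how far this
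reduction extends. If the characteristic does not divide the order of
the Galois group, in particular in characteristic $0$, it holds over
every family of algebraically closed sets. Otherwise it holds over a
family and all its subfamilies exactly when the field-theoretic
algebraic closures of the sets generate a distributive lattice of
additive groups. We also give a criterion for $n$-amalgamation, and show
that the strict order property passes from a PAC field to its Galois
group.
\end{abstract}

\section*{Introduction}

The model theory of pseudo-algebraically closed (PAC) fields goes back
to Ax \cite{Ax}. Cherlin, van den Dries and Macintyre \cite{CDM} showed
that a type in such a field $F$ is determined by algebraic data together
with a type in the complete system $S\G(F)$, a many-sorted structure
made of the finite quotients of the absolute Galois group $\G(F)$. When
$F$ is bounded, the sorts of $S\G(F)$ are finite, and \emph{independent}
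systems of types over a model can be amalgamated in every dimension.
This is due to Hrushovski \cite{H} for perfect fields, and to Schilling
\cite{S} in general.

For an arbitrary PAC field, the basic result is Theorem 2.1 of
Chatzidakis \cite{Ch}, which builds on her study of $\omega$-free fields
\cite{C02}. It concerns two types, over algebraically closed sets $B_1$
and $B_2$, which do not fork over $E=B_1\cap B_2$ in the sense of the
separable closure of $F$. They can be amalgamated as soon as the
associated types of $S\G(F)$ can. Hoffmann and Lee \cite{HL} carried the
resulting independence theorem over to PAC substructures of stable
structures, and Ramsey \cite{R} uses Chatzidakis' work to show that the
SOP$_n$ hierarchy is strict among fields. Ramsey also announces a sequel
on PAC fields with prescribed amounts of independent amalgamation.

The amalgamation theorems just mentioned concern either two parameter
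sets or an independent configuration of them. Here we take an arbitrary
family $(B_i)$ of algebraically closed sets containing $E$, finite or
infinite, and close it under intersection. Let $p$ be the
characteristic. Our main result (Theorem \ref{main}) reduces amalgamation
over $(B_i)$ to amalgamation in $S\G(F)$, under the hypothesis
\begin{itemize}
\item[(H)] $p$ does not divide the order of $\G(F)$, or the
field-theoretic algebraic closures of the $B_i$ generate a distributive
lattice of additive groups.
\end{itemize}
Hypothesis (H) always holds in characteristic $0$. In every
characteristic it holds for two sets, which gives back Chatzidakis'
theorem, and for independent systems. It is also necessary: for every
PAC field and every family violating (H), the reduction fails over a
finite subfamily (Theorem \ref{sharp}). The obstruction is the one
visible in the three formulas
\[
\exists z\,(z^p-z=ax),\qquad \exists z\,(z^p-z=bx),\qquad
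\neg\exists z\,(z^p-z=(a+b)x).
\]

One consequence is that pseudo-finite fields and Frobenius fields of
characteristic $0$ satisfy the weak independence theorem for any number
of parameter sets, provided only that they meet pairwise in the base
model (Corollary \ref{stable}). We also address the first two of
Questions 2.14 in \cite{Ch}. The first has a positive answer: if
$S\G(F)$ does not have the strict order property, neither does $F$
(Theorem \ref{sop}). For the second, on $n$-amalgamation, Corollary
\ref{namal} gives an exact criterion, and Example \ref{four} shows that
the direct transfer fails for the usual notion of independent system.

As in \cite{Ch}, the plan is to glue Galois automorphisms and then apply
the embedding lemma. The new work lies in the gluing, and occupies
section 1. Section 2 proves the amalgamation theorem and its corollaries.
Section 3 shows that (H) is necessary, and section 4 treats the strict
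order property.

\section{Notation and preliminary results}

\begin{para}{\bf Notation, conventions}.
Fields lie in a large algebraically closed field. We write $K^s$ and
$K^a$ for the separable and algebraic closures of $K$, and identify
$\G(K)$ with $\operatorname{Aut}(K^a/K)$. The characteristic is $p\geq0$;
if $p>0$ we put $\wp(z)=z^p-z$. Subgroups of profinite groups are closed,
and homomorphisms and cocycles are continuous. The order $|G|$ is a
supernatural number, and $0$ divides no order. We use the standard facts
on profinite groups and their cohomology found in \cite{RZ}.

The letter $I$ denotes a non-empty meet-semilattice. A subset of $I$ is
\emph{initial} if it is closed downwards.
\end{para}

\begin{para}\label{pac}{\bf Facts on PAC fields}.
Throughout, $F$ is a PAC field. As in \cite{Ch}, if $p>0$ and $[F:F^p]$
is finite we name a $p$-basis by constants, and all the subfields of $F$
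we consider contain them. ``Algebraically closed subset of $F$'' refers
to the model-theoretic closure $\acl$, and \emph{SCF-independent} means
independent in $\Th(F^s)$.

The complete system $SG$ of a profinite group $G$ consists of the cosets
of its open normal subgroups. Embeddings of complete systems are dual to
epimorphisms of groups. An embedding $\varphi:D^s\to F^s$ with
$\varphi^{-1}(F)=D$ has a \emph{dual} epimorphism $\G(F)\to\G(D)$,
$\sigma\mapsto\varphi^{-1}\sigma\varphi$, and hence a \emph{double dual}
$S\varphi:S\G(D)\to S\G(F)$. We regard $\varphi(D)$ and $S\varphi$ as
tuples indexed by $D$ and by $S\G(D)$. The following facts are standard;
see \cite[\S\S1,3]{Ch} and \cite{C02}.

\begin{itemize}
\item[(P1)] $\G(F)$ is projective \cite[11.6.2]{FJ}.

\item[(P2)] A subfield $A$ is algebraically closed if and only if $F/A$
is regular. If $F/A$ is separable, then $\acl(A)=F\cap A^s$.
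Algebraically closed sets $A,B$ containing $E=\acl(E)$ are
SCF-independent over $E$ if and only if they are free over $E$ and $F/AB$
is separable.

\item[(P3)] (Embedding lemma \cite[20.2.2]{FJ}.) Let $K/F$ be regular;
if a $p$-basis is named, assume it is a $p$-basis of $K$. Let
$\theta:\G(F)\to\G(K)$ be a section of the restriction map, and let
$F^*\succ F$ be $|K|^+$-saturated. There is an $F^s$-embedding
$\psi:K^s\to F^{*s}$ such that $\tau\psi=\psi\,\theta(\tau|_{F^s})$ for
all $\tau\in\G(F^*)$, and $F^*$ is a separable extension of $\psi(K)$.

\item[(P4)] (\cite{CDM}.) Let $\varphi,\psi:D^s\to F^s$ fix the
constants and send $D$ onto algebraically closed subsets of $F$. Then
$\varphi(D)$ and $\psi(D)$ have the same type in $F$ if and only if
$S\varphi$ and $S\psi$ have the same type in $S\G(F)$. The functor $S\G$
commutes with ultraproducts, and preserves elementary extensions and
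saturation.

\item[(P5)] Let $F$ be sufficiently homogeneous, and let $A\to B$ be an
elementary bijection between small algebraically closed sets. Every
extension $A^s\to B^s$ of it extends to an automorphism of $F^s$
preserving $F$. (Indeed, $F$ and $A^s$ are linearly disjoint over $A$.)
\end{itemize}

If $F$ is regular over $A$ and over $B$, then $A^a\cap B^a=(A\cap B)^a$:
the minimal polynomial over $F$ of an element of $A^a\cap B^a$ has its
coefficients in both $A$ and $B$. This remark applies to any field $F$.
\end{para}

\subsection*{Distributive families}

A family $(V_i)_{i\in I}$ of subspaces of a vector space is
\emph{distributive} if $V_i\cap V_j=V_{i\wedge j}$ for all $i,j$, and the
$V_i$ generate a distributive lattice under sum and intersection. This
depends only on the additive groups, and can be tested on finite
subsemilattices. A family of fields is called distributive if the family
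of their additive groups is. The next lemma is standard; compare
\cite[Ch.~1]{PP}.

\begin{lem}\label{dist}
Let $I$ be finite, and $(V_i)$ an increasing family of subspaces of $V$.
The following are equivalent:
\begin{itemize}
\item[(a)] $(V_i)$ is distributive.
\item[(b)] $V_u\cap\sum_{i\not\geq u}V_i=\sum_{i<u}V_i$ for all $u\in I$.
\item[(c)] There are subspaces $W_i$, whose sum is direct, with
$V_i=\bigoplus_{j\leq i}W_j$.
\end{itemize}
Distributivity is preserved by direct sums, by direct limits, and by
\emph{truncation} at $r\in I$, that is, replacing $V_i$ by $0$ for
$i\not\geq r$. It is also preserved by extensions: if $V'\subseteq V$ and
the families $(V_i\cap V')$ and $((V_i+V')/V')$ are distributive, so is
$(V_i)$.
\end{lem}

\begin{proof}
Clearly (c) implies (a) and (a) implies (b). Assume (b), and let $W_u$ be
a complement of $\sum_{i<u}V_i$ in $V_u$. By induction,
$V_i=\sum_{j\leq i}W_j$. In a non-trivial relation $\sum w_i=0$ with
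$w_i\in W_i$, a maximal $u$ with $w_u\neq0$ would contradict (b).

Condition (b) passes to direct sums and direct limits, and (a) to
truncations. For extensions, apply (c) to the quotient family, and lift
its summands isomorphically to subspaces $W_i\subseteq V_i$. The sum of
$V'$ and the $W_i$ is direct, and
$V_i=(V_i\cap V')\oplus\bigoplus_{j\leq i}W_j$.
\end{proof}

\begin{lem}\label{spec}
Let $k_1,\dots,k_n\subseteq k$ be algebraically closed fields, and $T$
algebraically independent over $k$. Then
$k\cap\sum_jk_j(T)^a=\sum_jk_j$.
\end{lem}

\begin{proof}
This is the usual specialisation argument. We may assume $T$ finite. Let
$b=\sum e_j\in k$, with $e_j$ integral over $k_j[T,1/d_j]$ and
$0\neq d_j\in k_j[T]$. Evaluate $T$ at a point, algebraic over the prime
field, where no $d_j$ vanishes. Evaluation extends to a $k$-homomorphism
$k[T,1/d_j,e_j:j\leq n]\to k$, which fixes $b$ and sends $e_j$ into $k_j$.
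\end{proof}

\begin{example}\label{exdist}
(1) Suppose the $V_j$ have pairwise intersection $V_0$. By (b), they form
with $V_0$ a distributive family if and only if the sum of the $V_j/V_0$
is direct. For two spaces this is automatic.

(2) Let $k_0$ be algebraically closed, and let $T_1,\dots,T_n$ be disjoint
sets whose union is algebraically independent over $k_0$. The fields
$k_w=k_0(T_i:i\in w)^a$, $w\subseteq\{1,\dots,n\}$, form a distributive
family. To check (b) at $u$, apply Lemma \ref{spec} to $k=k_u$, its
subfields $k_{w\cap u}$, and $T=\bigcup_{i\notin u}T_i$.
\end{example}

\subsection*{Gluing in profinite groups}

\begin{defn}
A \emph{system} in a profinite group $G$ is a family $(N_i)_{i\in I}$ of
normal subgroups with $N_iN_j=N_{i\wedge j}$. We put $G_i=G/N_i$, with
projections $\pi_{i,j}:G_i\to G_j$ for $j\leq i$. For $J\subseteq I$ we
put $N_J=\bigcap_{i\in J}N_i$, with $N_\emptyset=G$, and we write $N_{<u}$
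when $J=\{i:i<u\}$.

Let $I$ be finite and $J$ initial. The system \emph{glues on $J$} if
$G\to\varprojlim_{i\in J'}G_i$ is onto for every initial $J'\subseteq J$.
It \emph{glues} if it glues on $I$. A \emph{step} is a pair $(J,u)$ with
$J$ initial and $u$ minimal in $I\setminus J$. To a step we attach the
group
\[ Q(J,u)=N_{<u}/N_uN_J. \]
\end{defn}

Until Proposition \ref{sections}, $I$ is finite and $(N_i)$ is a system
in $G$.

\begin{lem}\label{step}
Let $(J,u)$ be a step, and assume that the system glues on $J$.
\begin{itemize}
\item[(1)] $G\to\varprojlim_{i\in J\cup\{u\}}G_i$ is onto if and only if
$Q(J,u)=1$.
\item[(2)] If the $G_i$ are projective, there are homomorphisms
$s_i:G_{i\wedge u}\to G_i$, $i\in J$, such that $s_i$ is the identity for
$i<u$, and $\pi_{i,j}s_i=s_j\pi_{i\wedge u,j\wedge u}$ for $j\leq i$. In
particular $G/N_J\to G/N_{<u}$ has a section.
\end{itemize}
\end{lem}

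\begin{proof}
(1) Multiplying by an element of $G$, it suffices to lift the compatible
families which are trivial on $J$. Their $u$-coordinates are the cosets
$gN_u$ with $g\in N_{<u}$. Such a family lifts exactly when $g\in N_JN_u$.

(2) We use induction on $i$. If $i<u$, take the identity. Otherwise the
maps $s_j\pi_{i\wedge u,j\wedge u}$, $j<i$, define a homomorphism
$G_{i\wedge u}\to\varprojlim_{j<i}G_j$. As $G_i$ maps onto this limit,
projectivity gives a lift $s_i$. Note that $i\wedge u<u$ for all $i\in J$.
The section sends $gN_{<u}$ to
$(s_i(gN_{i\wedge u}))_{i\in J}\in\varprojlim_JG_i=G/N_J$.
\end{proof}

\begin{para}\label{sylow}{\bf Gluing at a prime}.
Let $P$ be a Sylow $\ell$-subgroup of $G$. For normal subgroups $N,N'$ we
have $P\cap NN'=(P\cap N)(P\cap N')$, so $(P\cap N_i)$ is a system in $P$.
Its quotients are Sylow subgroups of the $G_i$, and are projective if the
$G_i$ are. Its groups $Q(J,u)$ are Sylow subgroups of those of $(N_i)$.

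We say that $(N_i)$ \emph{glues at $\ell$} (on $J$) if $(P\cap N_i)$ glues
(on $J$). By Lemma \ref{step}(1), a system glues at $\ell$ if and only if
$\ell$ divides no $|Q(J,u)|$, and it glues if and only if it glues at
every prime. Since $Q(\emptyset,u)=1$, these properties depend only on the
groups $N_i$, and not on the ambient group $G$.
\end{para}

\begin{lem}\label{cocycle}
Assume that the $G_i$ are projective and that the system glues at $\ell$
on $J$. Let $M$ be a finite simple $\FF_\ell[G]$-module.
\begin{itemize}
\item[(1)] Let $(J,u)$ be a step such that $N_{<u}$ acts trivially on $M$.
Every $G$-equivariant homomorphism $N_{<u}\to M$ vanishing on $N_J$
extends to a cocycle $G\to M$.
\item[(2)] Suppose that some $N_r$, $r\in J$, acts trivially on $M$, and
take the least such $r$. Every cocycle $G\to M$ vanishing on $N_J$ is a
sum of cocycles $c_i$, for $i\in J$ and $i\geq r$, with $c_i$ vanishing
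on $N_i$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Consider the exact sequence
\begin{multline*}
H^1(G/N_J,M)\to\Hom_G(N_{<u}/N_J,M)\\
\to H^2(G/N_{<u},M)\to H^2(G/N_J,M).
\end{multline*}
It suffices to show that the last map is injective. Restriction to a Sylow
$\ell$-subgroup is injective on cohomology, so we may replace $G$ by $P$.
Then the map of groups has a section, by Lemma \ref{step}(2).

(2) The least $r$ exists because $N_iN_j=N_{i\wedge j}$. We use induction
on $|J|$, the case $J=\{i:i\leq r\}$ being trivial. Otherwise choose
$v\not\leq r$ maximal in $J$, and let $J'=J\setminus\{v\}$. Then $r\in J'$
and $(J',v)$ is a step.

Let $c$ be a cocycle vanishing on $N_J$. It induces an equivariant
homomorphism $N_{J'}/N_J\to M$. If this is zero, the induction hypothesis
applies to $c$. If not, it is onto. As $[N_v,N_{J'}]\subseteq N_J$, the
group $N_v$ then acts trivially on $M$. Hence $r<v$, and $N_{<v}$ acts
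trivially too.

Let $f:N_{J'}N_v\to M$ be the equivariant homomorphism equal to $c$ on
$N_{J'}$ and to $0$ on $N_v$. Since $Q=Q(J',v)$ has order prime to $\ell$,
the restriction $\Hom(N_{<v},M)\to\Hom(N_{J'}N_v,M)^Q$ is bijective. So $f$
extends uniquely, and hence equivariantly, to $N_{<v}$. By (1), applied to
$(J',v)$, the map $c|_{N_{<v}}-f$ extends to a cocycle $c'$. Then $c-c'$
vanishes on $N_v$, and $c'$ vanishes on $N_{J'}$. Apply the induction
hypothesis to $c'$.
\end{proof}

\begin{prop}\label{criterion}
Assume that the $G_i$ are projective. Assume also that for every $r\in I$
and every finite simple $\FF_\ell[G_r]$-module $M$, the subspaces
$H^1(G_i,M)$, $i\geq r$, of $H^1(G,M)$ form a distributive family. Then the
system glues at $\ell$.
\end{prop}

\begin{proof}
Otherwise choose a step $(J,u)$, with $|J|$ minimal, such that $\ell$
divides the order of $Q=Q(J,u)$. Then $J=\{i_1,\dots,i_n\}$ is non-empty,
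and the system glues at $\ell$ on $J$.

For $i\in J$ we have $N_{<u}\subseteq N_{i\wedge u}=N_iN_u$. Since the
iterated commutator $[N_{i_1},\dots,N_{i_n}]$ lies in $N_J$, the group $Q$
is nilpotent. Therefore $Q/Q^\ell[Q,Q]\neq1$, and this $G$-module has a
finite simple quotient $M$. We obtain an equivariant epimorphism
$f:N_{<u}\to M$ vanishing on $N_uN_J$, and $N_{<u}$ acts trivially on $M$.

Some $N_i$, $i\in J$, acts trivially on $M$. For otherwise $[N_i,M]=M$ for
all $i\in J$, and $f$ maps the subgroup
$[N_{i_1},[\dots,[N_{i_n},N_{<u}]\dots]]$ of $N_J$ onto $M$. Thus the least
$r$ such that $N_r$ acts trivially satisfies $r\in J$ and $r<u$.

By Lemma \ref{cocycle}(1), $f$ extends to a cocycle $c$, which vanishes on
$N_u$ and on $N_J$. By Lemma \ref{cocycle}(2) and distributivity, the class
of $c$ lies in
\[
H^1(G_u,M)\cap\sum_{i\in J,\ i\geq r}H^1(G_i,M)
=\sum_{r\leq i<u}H^1(G_i,M).
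\]
Hence $c$ vanishes on $N_{<u}$, contradicting $f\neq0$.
\end{proof}

The next result shows that a failure of gluing at one prime is harmless
for groups of order prime to it. Here $I$ may be infinite.

\begin{prop}\label{sections}
Let $1\to G\to\tilde G\to\Pi\to1$ be an exact sequence of profinite groups,
with $\Pi$ projective. Let $(N_i)$ be a system in $G$ whose members are
normal in $\tilde G$. Assume that its restrictions to finite subsemilattices
all glue, or that they all glue at the primes other than a fixed prime
$p\nmid|\Pi|$. Let $\theta_i:\Pi\to\tilde G/N_i$ be sections, compatible
with the projections. Then there are a section $\theta:\Pi\to\tilde G$ and
an element $(g_i)\in\varprojlim G_i$ such that
\[
\theta(\sigma)N_i=g_i\theta_i(\sigma)g_i^{-1}\qquad(\sigma\in\Pi,\ i\in I).
\]
\end{prop}

\begin{proof}
Let $L=\varprojlim G_i$ and $\tilde L=\varprojlim\tilde G/N_i$. Let $H$ and
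$\Sigma$ be the images of $\tilde G$ and of $(\theta_i)$ in $\tilde L$. Then
$\tilde L=HL$. By projectivity, it suffices to conjugate $\Sigma$ into $H$
by an element of $L$.

The $(g_i)\in\prod_IG_i$ which solve this problem on a given finite
subsemilattice form a closed set, which decreases as the subsemilattice
grows. By compactness we may therefore assume $I$ finite. If the system
glues, then $H=\tilde L$, so we assume the second alternative.

Enumerate $I$ as $u_1,\dots,u_n$ so that each $J_m=\{u_1,\dots,u_m\}$ is
initial, and put $X_m=N_{J_m}$. Define normal subgroups of $\tilde L$ by
\begin{align*}
L_m&=\{(g_i)\in L: g_i\in X_mN_i/N_i\text{ for all }i\},\\
R_m&=\{(g_i)\in L_{m-1}:g_{u_m}=1\}.
\end{align*}
Then $L_0=L$, $L_n=1$ and $L_m\subseteq R_m\subseteq L_{m-1}$. Moreover
$HL_{m-1}=HR_m$, since the $u_m$-coordinate of an element of $L_{m-1}$
lifts to $X_{m-1}$.

We claim that $R_m/L_m$ is a pro-$p$ group. It embeds in
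$\prod_iX_{m-1}N_i/X_mN_i$. For $i\geq u_m$ its $i$-th projection is
trivial, because $X_{m-1}\cap N_{u_m}=X_m$. Let $i\not\geq u_m$, let $P$ be
a Sylow $\ell$-subgroup of $G$ with $\ell\neq p$, and let
$g\in P\cap X_{m-1}$. As $J_m\cap\{j:j\leq i\}\subseteq J_{m-1}$, the family
equal to $1$ on $J_m$ and to $gN_j$ for $j\leq i$ is well defined and
compatible. It lifts to $P$, and so $g\in X_mN_i$. Thus $X_{m-1}N_i/X_mN_i$
has trivial Sylow $\ell$-subgroups, which proves the claim.

Suppose now that $\Sigma\subseteq HL_{m-1}=HR_m$. Work modulo $L_m$, and let
$A=R_m/L_m$. The group $\Sigma A\cap H$ maps onto $\Sigma A/A$, which has
order prime to $p$, with pro-$p$ kernel. By the Schur--Zassenhaus theorem it
contains a complement of $A$ in $\Sigma A$, and this complement is conjugate
to $\Sigma$ under $A$. So, after conjugating by an element of $R_m$, we have
$\Sigma\subseteq HL_m$. After $n$ such conjugations, $\Sigma\subseteq H$.
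\end{proof}

\subsection*{Rational function fields}

In this subsection $I$ is finite, $k$ is an algebraically closed field of
characteristic $p$, and $(k_i)_{i\in I}$ is a family of algebraically closed
subfields with $k_i\cap k_j=k_{i\wedge j}$.

\begin{lem}\label{H1}
Let $x$ be transcendental over $k$, let $r\in I$, and let $M$ be a finite
$\FF_\ell[\G(k_r(x))]$-module. If $\ell\neq p$, or if $(k_i)$ is
distributive, then the subspaces $H^1(k_i(x),M)$, $i\geq r$, of
$H^1(k(x),M)$ form a distributive family.
\end{lem}

\begin{proof}
Put $K=k_r(x)$. For an algebraically closed field $h$ between $k_r$ and $k$,
put $R_h=h\otimes_{k_r}K$. This is a localisation of $h[x]$, with non-zero
primes $(x-a)$, $a\in h\setminus k_r$. There is an exact sequence of \'etale
cohomology groups, natural in $h$,
\[
0\to H^1(R_h,M)\to H^1(h(x),M)\to
\bigoplus_{a\in h\setminus k_r}H^1\bigl(h((x-a)),M\bigr)\to0 .
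\]
It is the direct limit of the localisation sequences of the pairs
$(U_h,U_h\setminus Z)$, where $U\subseteq\mathbb A^1_{k_r}$ is a dense open
set on which $M$ is unramified, and $Z\subseteq h\setminus k_r$ is finite.
The last map is onto because an affine curve over $h$ has cohomological
dimension at most $1$ \cite[VI.7.2]{M}. By Lemma \ref{dist}, it suffices to
show that each of the two outer terms gives a distributive family as $h$
runs over the $k_i$, $i\geq r$.

\smallskip\noindent{\em The right term.} Fix $a\notin k_r$ lying in some
$k_i$, $i\geq r$, and let $j$ be the least such index. As $M$ is unramified
at $a$, it becomes a trivial module over $k_j((z))$, where $z=x-a$. So for
$h\supseteq k_j$ the summand at $a$ is $H^1(h((z)),\FF_\ell)\otimes M$. If
$\ell\neq p$, this does not depend on $h$, by Kummer theory. If $\ell=p$,
then
\[
H^1(h((z)),\FF_p)=h((z))/\wp\,h((z))=\bigoplus_{n>0,\ p\nmid n}hz^{-n}.
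\]
We thus get a direct sum of truncations, of constant families in the first
case and of $(k_i)$ in the second.

\smallskip\noindent{\em The left term.} If $\ell\neq p$, it does not depend on
$h$: cohomology with torsion coefficients prime to $p$ is invariant under
extension of an algebraically closed base field \cite[VI.4.3]{M}.

Let $\ell=p$. Put $\mathcal D=(K^s\otimes_{\FF_p}M)^{\G(K)}$, with the
semilinear map $\phi$ induced by the Frobenius of $K^s$. By Galois descent,
$K^s\otimes_K\mathcal D=K^s\otimes M$. Tensor the Artin--Schreier sequence
with $M$. Since coherent sheaves on an affine scheme have no higher
cohomology, we obtain
\[
H^1(R_h,M)=\operatorname{coker}\bigl(\phi-1:
h\otimes_{k_r}\mathcal D\to h\otimes_{k_r}\mathcal D\bigr),
\]
where $\phi(a\otimes d)=a^p\otimes\phi d$.

Now $\mathcal D$ is a module over the twisted polynomial ring $k_r[\phi]$,
which is left and right Euclidean because $k_r$ is perfect. Finitely generated
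modules over such a ring are direct sums of cyclic ones \cite[Ch.~3]{J}. The
cokernel commutes with direct limits and direct sums, so we need only consider
cyclic modules in place of $\mathcal D$.

A cyclic module which is not free has finite dimension $n$ over $k_r$. Then
$\phi-1$ is an endomorphism of $\mathbb G_a^n$ with differential $-1$. It is
therefore onto, and the cokernel is $0$. For the free module $k_r[\phi]$, the
map $\sum a_m\otimes\phi^m\mapsto\sum a_m^{1/p^m}$ identifies the cokernel with
$h$, naturally in $h$. So our family is a direct limit of direct sums of copies
of $(k_i)_{i\geq r}$.
\end{proof}

\begin{thm}\label{glue}
Let $T$ be algebraically independent over $k$, let $G=\G(k(T))$, and let $N_i$
be the kernel of the restriction epimorphism $G\to\G(k_i(T))$.
\begin{itemize}
\item[(1)] $(N_i)$ is a system, and it glues at every prime $\ell\neq p$.
\item[(2)] If $(k_i)$ is distributive, then $(N_i)$ glues, and $(k_i(T)^a)$ is
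distributive.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Step 1}. $N_iN_j=N_{i\wedge j}$.

Let $A=k_i$, $B=k_j$ and $C=k_{i\wedge j}(T)^s$. By \cite[Lemma 2.5]{C02},
restated in \cite[Lemma 1.13]{Ch}, we have $(AC)^s\cap(AB)^s(BC)^s=AC$. The
group $N_j$ maps onto $\G((AB)^s(BC)^s)$, and hence onto
$\G(AC)=N_{i\wedge j}/N_i$.

\smallskip\noindent{\bf Step 2}. The gluing assertions hold for $T=\{x\}$.

The groups $\G(k_i(x))$ are projective, by Tsen's theorem. Apply Lemma \ref{H1}
and Proposition \ref{criterion}.

\smallskip\noindent{\bf Step 3}. If $(k_i)$ is distributive, so is
$(k_i(x)^a)$.

Let $L=k(x)^s$, and let $L_i=k(x)\otimes_{k_i(x)}k_i(x)^s$ be the fixed field of
$N_i$. We first check \ref{dist}(b) for $(L_i)$. We may extend scalars from
$k(x)$ to $L$, which turns $L_i$ into the space of locally constant functions
$G_i\to L$. Let $J=\{i:i\not\geq u\}$, and suppose that $f=\sum_{i\in J}f_i$ on
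$G$, with $f$ a function on $G_u$ and $f_i$ a function on $G_i$. Take the maps
$s_i$ of Lemma \ref{step}(2). For $g\in G$, the elements $gN_u$ and
$s_i(gN_{i\wedge u})$, $i\in J$, form a compatible family. By Step 2 it comes
from an element of $G$, and evaluating there gives
\[ f(gN_u)=\sum_{i\in J}f_i\bigl(s_i(gN_{i\wedge u})\bigr). \]
As $i\wedge u<u$, this proves (b).

Choose $Z_r\subseteq k_r(x)^s$ lifting a $k(x)$-basis of $L_r/\sum_{i<r}L_i$. By
the proof of Lemma \ref{dist}, the $Z_r$ together are linearly independent over
$k(x)$, and $\bigcup_{r\leq i}Z_r$ is a basis of $L_i$. It is then also a
$k_i(x)$-basis of $k_i(x)^s$. So $(k_i(x)^s)$ is a direct sum of truncations of
$(k_i(x))$. By partial fractions,
\[
k_i(x)=\bigoplus_{n\geq0}k_ix^n\oplus\bigoplus_{a\in k_i,\ n>0}k_i(x-a)^{-n},
\]
so $(k_i(x))$ is a direct sum of truncations of $(k_i)$. Hence $(k_i(x)^s)$ is
distributive. If $p>0$, the family $(k_i(x)^a)$ is the increasing union of its
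images under the negative powers of Frobenius.

\smallskip\noindent{\bf Step 4}. Arbitrary $T$.

Distributivity of $(k_i(T)^a)$ follows from Step 3, by induction and direct
limits. For gluing, fix a prime $\ell$, with $\ell\neq p$ unless $(k_i)$ is
distributive. Let $P$ be a Sylow $\ell$-subgroup of $G$, with image $P_i$ in
$G_i$, and let $(g_i)\in\varprojlim_JP_i$ for some initial $J$.

Suppose $T=T'\cup\{x\}$ is finite, and put $k'=k(T')^a$, $k_i'=k_i(T')^a$. Then
$k_i'\cap k_j'=k'_{i\wedge j}$, by the last remark of \ref{pac}. We have exact
sequences
\[ 1\to\G(k_i'(x))\to\G(k_i(T))\to\G(k_i(T'))\to1, \]
and likewise for $k$. The image of $P$ in $\G(k(T'))$ is a Sylow subgroup. So by
induction on $|T|$ we may multiply $(g_i)$ by an element of $P$, and assume that
$g_i\in P_i\cap\G(k_i'(x))$. This group is the image of the Sylow subgroup
$P\cap\G(k'(x))$ of $\G(k'(x))$: it is pro-$\ell$, and contains that image, which
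is a Sylow subgroup of $\G(k'_i(x))$. Step 2, applied to $(k_i')$, now lifts
$(g_i)$ to $P$.

If $T$ is infinite, then for each finite $T'\subseteq T$ the elements of $P$
agreeing with $g_i$ on $k_i(T')^s$ for all $i\in J$ form a non-empty closed set.
We conclude by compactness.
\end{proof}

\section{Amalgamation of types}

We fix an algebraically closed subset $E$ of $F$, and algebraically closed sets
$B_i\supseteq E$, $i\in I$, with $B_i\cap B_j=B_{i\wedge j}$. The semilattice $I$
may be infinite. Any family of algebraically closed sets containing $E$ takes this
form once it is closed under finite intersections. Hypothesis (H) reads:
\[ p\nmid|\G(F)|,\quad\text{or}\quad (B_i^a)_{i\in I}\text{ is distributive}. \]

\begin{defn}
Let $C$ be a regular extension of $E$, free from $F$ over $E$. A \emph{coherent
family} over $(B_i)$ consists of $B_i^s$-embeddings $\varphi_i:(B_iC)^s\to F^s$
such that, with $D_i=\varphi_i^{-1}(F)$:
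\begin{itemize}
\item[(i)] $C\subseteq D_i$, and $F$ is separable over $B_i\varphi_i(C)$;
\item[(ii)] $D_j\cap(B_iC)^s=D_i$ whenever $i\leq j$.
\end{itemize}
Its \emph{types} and \emph{Galois types} are
\[ \pp_i=\tp(\varphi_i(D_i)/B_i),\qquad \qq_i=\tp(S\varphi_i/S\G(B_i)). \]
For $i\leq j$, their variables are identified through the inclusions
$D_i\subseteq D_j$ and $S\G(D_i)\subseteq S\G(D_j)$ given by (ii).
\end{defn}

The $\varphi_i$ need not agree with one another. Condition (i) ensures that
$\varphi_i(C)$ is SCF-independent from $B_i$ over $E$, and that
$\varphi_i(D_i)=\acl(B_i\varphi_i(C))$. Condition (ii) matches up these algebraic
closures over the intersections, as is usual in higher amalgamation.

\begin{thm}\label{main}
Assume {\rm(H)}, and let $(\varphi_i)$ be a coherent family over $(B_i)$. If
$\bigcup_i\qq_i$ is consistent, then so is $\bigcup_i\pp_i$.

More precisely, let the maps $S\Theta_i:S\G(D_i)\to S\G(F)$ realise
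$\bigcup_i\qq_i$. Then there are $F^*\succ F$ and $B_i^s$-embeddings
$\psi_i:(B_iC)^s\to F^{*s}$ such that:
\begin{itemize}
\item[(a)] $\psi_j$ extends $\psi_i$ for $i\leq j$;
\item[(b)] $\psi_i(D_i)$ realises $\pp_i$, and $S\psi_i=S\Theta_i$;
\item[(c)] the common image of $C$ is SCF-independent from $F$ over $E$.
\end{itemize}
\end{thm}

\begin{proof}
The first assertion follows from the second, applied in a sufficiently saturated
elementary extension of $F$ free from $C$ over $E$.

As $S\Theta_i$ has the same type as $S\varphi_i$, it is an embedding of complete
systems. Let $\Theta_i:\G(F)\to\G(D_i)$ be the dual epimorphism. The identification
of variables means that $\Theta_j(\sigma)$ extends $\Theta_i(\sigma)$ for
$i\leq j$. Since $S\Theta_i$ is the identity on $S\G(B_i)$, the automorphisms
$\Theta_i(\sigma)$ and $\sigma$ agree on $B_i^s$.

The fields $F^s$ and $(B_iC)^s$ are free over $B_i^s$, and $F^s/B_i^s$ is regular,
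so they are linearly disjoint over $B_i^s$. Hence $\sigma$ and $\Theta_i(\sigma)$
have a unique common extension $\theta_i(\sigma)$ to $F^s(B_iC)^s$. Put
\[ \tilde G=\G(FC),\qquad G=\G(F^sC),\qquad N_i=\G(F^s(B_iC)^s). \]
Then $\tilde G/G=\G(F)$, and the $\theta_i:\G(F)\to\tilde G/N_i$ are compatible
sections.

Let $T$ be a transcendence basis of $C$ over $E$, and let $k=F^a$, $k_i=B_i^a$. By
\ref{pac}, $k_i\cap k_j=k_{i\wedge j}$. The fields $F^s(B_iC)^s$ and $k\,k_i(T)^s$
have the same perfect closure, so the $N_i$ are the groups of Theorem \ref{glue}.
By that theorem, \ref{sylow}, (H) and (P1), Proposition \ref{sections} applies. We
get a section $\theta:\G(F)\to\G(FC)$, and compatible automorphisms $g_i$ of
$F^s(B_iC)^s$ over $F^sC$, such that
\[ \theta(\sigma)g_i=g_i\theta_i(\sigma)\qquad(\sigma\in\G(F)). \]

If a $p$-basis is named, it is a $p$-basis of $C$ by (i), and hence of $FC$. Let
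$\psi:(FC)^s\to F^{*s}$ be given by (P3) for $\theta$, and let $\psi_i$ be the
restriction of $\psi g_i$ to $(B_iC)^s$. These are $B_i^s$-embeddings satisfying
(a), and they agree with $\psi$ on $C$. Since $\psi(C)$ is free from $F$ over $E$
and $F^*/F\psi(C)$ is separable, (c) holds.

Let $\tau\in\G(F^*)$ and $\sigma=\tau|_{F^s}$. On $(B_iC)^s$ we have
\[
\tau\psi_i=\psi\theta(\sigma)g_i=\psi g_i\theta_i(\sigma)=\psi_i\Theta_i(\sigma).
\]
As $\Theta_i$ is onto $\G(D_i)$, this gives $\psi_i^{-1}(F^*)=D_i$ and
$S\psi_i=S\Theta_i$. The extension $FC/B_iC$ is separable, hence so is
$F^*/B_i\psi(C)$. By (P2), the field $\psi_i(D_i)=F^*\cap(B_i\psi(C))^s$ is
algebraically closed. By (P4), it has the same type as $\varphi_i(D_i)$. Both
embeddings fix $B_i$, and (b) follows.
\end{proof}

\begin{remark}
Conversely, suppose that some types over the $B_i$ have a common realisation $c$,
SCF-independent over $E$ from $B=\acl(\bigcup B_i)$. Take for $C$ a copy of
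$\acl(Ec)$, extend the isomorphism $C\to\acl(Ec)$ to a $B^s$-embedding of $(BC)^s$,
and restrict it to the fields $(B_iC)^s$. This is a coherent family whose types
extend the given ones, and whose Galois types are jointly consistent. So under (H),
Theorem \ref{main} characterises the families of types having such a realisation.
\end{remark}

When the parameter sets meet pairwise in $E$, coherence is easy to arrange. For two
sets, the next statement is Theorem 2.1 of \cite{Ch}.

\begin{cor}\label{sun}
Let $(B_j)$ be a non-empty family of algebraically closed sets containing $E$, with
pairwise intersections $E$. Assume that $p\nmid|\G(F)|$, or that the sum of the
groups $B_j^a/E^a$ is direct. For each $j$, let $C_j\supseteq E$ be algebraically
closed and SCF-independent from $B_j$ over $E$, and let $\varphi_j:C^s\to C_j^s$ be
an $E^s$-isomorphism with $\varphi_j(C)=C_j$. Suppose that a tuple $S_0$ of $S\G(F)$
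realises $\bigcup_j\tp(S\varphi_j/S\G(B_j))$.

Then there are $F^*\succ F$ and an $E^s$-embedding $\psi:C^s\to F^{*s}$ such that
$\psi(C)$ realises $\bigcup_j\tp(\varphi_j(C)/B_j)$ and is SCF-independent from $F$
over $E$, and $S\psi=S_0$.
\end{cor}

\begin{proof}
We may assume $F$ sufficiently saturated. Add a least index $0$, with $B_0=E$ and
$\varphi_0$ one of the $\varphi_j$. By linear disjointness, each $\varphi_j$ extends
to a $B_j^s$-embedding of $(B_jC)^s$. Since $F\cap C_j^s=C_j$, this family is
coherent, with $D_0=C$. The Galois types share only the variables indexed by
$S\G(C)$, so $S_0$ extends to a realisation of their union. Apply Example
\ref{exdist}(1) and Theorem \ref{main}.
\end{proof}

Following \cite{Ch}, a tuple $c$ is \emph{weakly independent} from $B=\acl(B)$ over
$E\subseteq B$ if it is SCF-independent from $B$ over $E$, and
$\tp(S\G(\acl(Ec))/S\G(B))$ does not fork over $S\G(E)$.

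\begin{cor}\label{stable}
Assume that $p\nmid|\G(F)|$, that $\Th(S\G(F))$ is stable, and that $E\prec F$. Let
$(B_j)$ be any family of algebraically closed sets containing $E$, with pairwise
intersections $E$. Let the tuples $c_j$ have the same type over $E$, with $c_j$
weakly independent from $B_j$ over $E$. Then $\bigcup_j\tp(c_j/B_j)$ has a
realisation which is weakly independent from $B=\acl(\bigcup_jB_j)$ over $E$.
\end{cor}

\begin{proof}
Let $C_j=\acl(Ec_j)$. Choose $\varphi_j$ as in Corollary \ref{sun}, so that the
induced maps between the $C_j$ are elementary and match the $c_j$. By (P4), the
$S\varphi_j$ have the same type over the model $S\G(E)$, and this type is stationary.
Let $S_0$ realise its non-forking extension to $S\G(B)$, and apply Corollary
\ref{sun}.
\end{proof}

The stability hypothesis holds for bounded fields, where weak independence is just
SCF-independence, and for Frobenius fields \cite[Theorem 2.4]{C98}.

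\begin{defn}
Let $F$ be sufficiently saturated and homogeneous, let $n\geq2$, and write
$[n]=\{1,\dots,n\}$. An \emph{$n$-amalgamation problem} over $E$ is a commutative
diagram of algebraically closed sets $A_w$, $w\subsetneq[n]$, and elementary
$E$-embeddings $\pi_{vw}:A_v\to A_w$, $v\subseteq w$, with $A_\emptyset=E$. We
require that the images of the $A_{\{i\}}$, $i\in w$, be SCF-independent over $E$,
and that $A_w$ be their algebraic closure over $E$. A \emph{solution} is an
extension of the diagram to $w=[n]$ with the same properties.

A \emph{lifting} is a commutative diagram of $E^s$-embeddings
$\tilde\pi_{vw}:A_v^s\to A_w^s$ extending the $\pi_{vw}$. It is \emph{consistent} if
the types $\tp(S\G(A_w))$, with variables identified by the maps $S\tilde\pi_{vw}$,
are jointly consistent.
\end{defn}

\begin{cor}\label{namal}
In any PAC field, an $n$-amalgamation problem has a solution if and only if it has a
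consistent lifting.
\end{cor}

\begin{proof}
Given a solution, extend each map $A_w\to A_{[n]}$ to $A_w^s$ over $E^s$, and pull
back the inclusions between the images. This is a consistent lifting.

Conversely, take a consistent lifting. By (P5) we may assume that $\tilde\pi_{vw}$ is
an inclusion whenever $n\notin v$. Put $B_w=A_w$ and $w^+=w\cup\{n\}$, for
$w\subsetneq[n-1]$. The family $(B_w^a)$ is distributive, by Example
\ref{exdist}(2). Let $C$ be a copy of $A_{\{n\}}$ free from $F$ over $E$, and
$\varphi_\emptyset:C^s\to A_{\{n\}}^s$ an $E^s$-isomorphism sending $C$ onto
$A_{\{n\}}$.

We construct, by induction on $|w|$, $B_w^s$-isomorphisms
$\varphi_w:(B_wC)^s\to A_{w^+}^s$ which extend $\tilde\pi_{v^+w^+}\varphi_v$ for all
$v\subsetneq w$. By independence, there is a $B_w^s$-isomorphism $\alpha$ satisfying
this for $v=\emptyset$. The maps $\alpha^{-1}\tilde\pi_{v^+w^+}\varphi_v$,
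$v\subsetneq w$, form a compatible family of elements of the groups $\G(B_v^sC)$. By
Theorem \ref{glue} and \ref{sylow}, they are restrictions of a single
$g\in\G(F^sC)$. Take $\varphi_w=\alpha g$.

The family $(\varphi_w)$ is coherent. Its Galois types are jointly consistent,
because the types $\tp(S\G(A_w))$ have a joint realisation in which $S\G(A_{[n-1]})$
is realised by itself. Let $\psi_w$ be given by Theorem \ref{main}. The maps
$\psi_w\varphi_w^{-1}$ on $A_{w^+}$, together with the identity of $A_{[n-1]}$, define
a solution.
\end{proof}

\begin{example}\label{four}
Question 2.14(2) of \cite{Ch} asks whether $n$-amalgamation for $S\G(F)$ implies
$n$-amalgamation for weak independence in $F$. Call a problem weakly independent if
the images of $A_v$ and $A_w$ in $A_{v\cup w}$ are weakly independent over that of
$A_{v\cap w}$, whenever $v\cup w\neq[n]$. With this meaning the answer is negative.

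Let $F$ be a saturated $\omega$-free PAC field of characteristic $0$, and $E\prec F$
countable. Then $S\G(F)^{eq}$ is stable, so it has $n$-amalgamation over models for
all $n$ \cite{DKM}. We use three known properties of $F$ (\cite{C02}; see also
\cite[1.2, 1.10, 2.6, 2.7]{Ch}). Countable regular extensions of $E$ embed over $E$
as algebraically closed subsets. Isomorphisms between algebraically closed subsets
are elementary. Two subsystems of $S\G(F)$ are independent over their intersection.

Let $a_1,\dots,a_4$ be algebraically independent over $E$. For $|w|=3$, let $d_w$ be
the product of the $a_i+a_j$ with $i<j$ in $w$. Put
\[
A_w=\begin{cases}
E(a_i:i\in w)(\sqrt{d_w})&\text{if $|w|=3$ and $4\in w$},\\
E(a_i:i\in w)&\text{otherwise}.
\end{cases}
\]
All inclusions are regular, so this is a $4$-amalgamation problem.

It is weakly independent. Indeed, if $v,w$ are incomparable and $|v\cup w|=3$, some
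pair $\{i,j\}\subseteq v\cup w$ is contained in neither. Along $a_i+a_j=0$, the field
$A_v^sA_w^s$ is unramified, while $\sqrt{d_{v\cup w}}$ ramifies. So
$A_{v\cup w}\cap A_v^sA_w^s=A_vA_w$, an equality which is trivial in the other cases.
Hence $\G(F)$ maps onto $\G(A_v)\times_{\G(A_{v\cap w})}\G(A_w)$, that is,
$S\G(A_v)\cap S\G(A_w)=S\G(A_{v\cap w})$.

There is no solution: the product of the four $d_w$ is a square, and exactly three of
them would be squares in $F$.
\end{example}

\section{Necessity of distributivity}

We keep the notation of section 2.

\begin{thm}\label{sharp}
Assume that $p$ divides $|\G(F)|$ and that $(B_i^a)_{i\in I}$ is not distributive.
Then there are a finite subsemilattice $I_0$ and, in some elementary extension of $F$,
a coherent family over $(B_i)_{i\in I_0}$ such that $\bigcup\qq_i$ is consistent and
$\bigcup\pp_i$ is not. In fact the restrictions of the $\pp_i$ to a finite tuple from
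$C$ are jointly inconsistent.
\end{thm}

\begin{proof}
Put $k_i=B_i^a$. Let $I_0$ be a subsemilattice of least size on which $(k_i)$ is not
distributive, and let \ref{dist}(b) fail at $u\in I_0$. From now on, indices range over
$I_0$. By minimality, $I_0=J\cup\{u\}$ where $J=\{i:i\not\geq u\}$, and $(k_i)_{i<u}$
is distributive. The set $\{i:i<u\}$ is non-empty, since (b) is trivial at the least
element. Choose
\[
b=\sum_{i\in J}b_i,\qquad b_i\in k_i,\qquad b\in k_u\setminus\sum_{i<u}k_i .
\]
After applying a power of Frobenius, we may assume that $b_i\in B_i^s$ and
$b\in B_u^s$. Put $b_u=b$.

Since $p$ divides $|\G(F)|$, some finite separable extension $K$ of $F$ satisfies
$\wp K\neq K$. This persists in finite separable extensions of $K$, because the trace
is onto and commutes with $\wp$. So we may assume that $K/F$ is Galois, with group
$\Gamma$, and contains the $b_i$. Fix $a\in K\setminus\wp K$.

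Let $X=\{x_\gamma:\gamma\in\Gamma\}$ be algebraically independent over $F$, and let $c$
be the tuple of non-leading coefficients of $f_c(Y)=\prod_\gamma(Y-x_\gamma)$. We will
build two sections $\G(F)\to\G(F(c))$, using the following observation. Suppose that
$\G(F)$ acts with open stabilisers on a field between $F^s(c)$ and $F(c)^s$, fixing $c$
and extending its action on $F^s$. Then it is the Galois group of that field over the
fixed field, and by (P1) the action extends to a section.

\smallskip\noindent{\bf Step 1}. The section $\theta$.

Let $w_1,\dots,w_d$ be a basis of the $\FF_p$-space spanned by the conjugates of the
$b_i$. Choose $z_{\gamma,j}$ with $\wp(z_{\gamma,j})=\gamma(w_j)x_\gamma$. A non-zero
linear form in $X$ does not lie in $\wp(F^s(X))$, so these Artin--Schreier extensions of
$F^s(X)$ are linearly disjoint. Hence $\G(F)$ acts on their composite by
\[ \sigma x_\gamma=x_{\sigma\gamma},\qquad \sigma z_{\gamma,j}=z_{\sigma\gamma,j}. \]
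Let $\theta$ be a section extending this action.

\smallskip\noindent{\bf Step 2}. Let $\Lambda$ be the composite of $F^s$ and the fields
$B_i(c)^s$, $i<u$. No non-trivial $\FF_p$-combination
$h=\sum n_\gamma\gamma(b)x_\gamma$ lies in $\wp\Lambda$.

Suppose that $h\in\wp\Lambda$ and $n_\gamma\neq0$. Put $x=x_\gamma$,
$T=X\setminus\{x\}$, $k'=F(T)^a$ and $k_i'=k_i(T)^a$. By Theorem \ref{glue}, the family
$(k_i')_{i<u}$ is distributive, and the associated system in $\G(k'(x))$ glues. The
Artin--Schreier character of $h$ vanishes on the intersection of the groups of this
system. Lemma \ref{cocycle}(2), with $M=\FF_p$, gives
\[ h\in\wp(k'(x))+\sum_{i<u}k_i'(x). \]
For $f\in k'(x)$ with polynomial part $\sum a_nx^n$, put
$\lambda(f)=\sum_{m\geq0}a_{p^m}^{1/p^m}$. The map $\lambda$ is additive, vanishes on
$\wp(k'(x))$, and sends $k_i'(x)$ into $k_i'$. Therefore
$n_\gamma\gamma(b)=\lambda(h)\in\sum_{i<u}k_i'$. By Lemma \ref{spec},
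$\gamma(b)\in\sum_{i<u}k_i$. This sum is stable under $\G(F)$, so it contains $b$, a
contradiction.

\smallskip\noindent{\bf Step 3}. The section $\theta'$.

Choose $z'_\gamma$ with $\wp(z'_\gamma)=\gamma(b)x_\gamma-\gamma(a)$. By Step 2, and
because $\gamma(a)\in\wp(F^s)$, these generate linearly disjoint extensions of $\Lambda$
of degree $p$. So the action of $\G(F)$ on $\Lambda$ through $\theta$ extends by
$\sigma z'_\gamma=z'_{\sigma\gamma}$. Let $\theta'$ be a section extending this action.

\smallskip\noindent{\bf Step 4}. The coherent family.

Let $C=E(c^{1/p^\infty})$. It is regular over $E$, with the same $p$-basis, and
$\G(FC)=\G(F(c))$. Let $\psi,\psi':(FC)^s\to F^{*s}$ be given by (P3) for $\theta$ and
$\theta'$. Let $\varphi_i$ be the restriction of $\psi$ to $(B_iC)^s$ for $i\in J$, and
$\varphi_u$ the restriction of $\psi'$ to $(B_uC)^s$. For $i<u$, the sections $\theta$
and $\theta'$ induce the same action on $(B_iC)^s$. Hence the family is coherent, and the
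double duals $S\varphi_i$ are compatible. They therefore realise $\bigcup\qq_i$.

\smallskip\noindent{\bf Step 5}. Inconsistency.

Let $\chi_i(c)$ say: ``$f_c$ is separable, its splitting field $K_c$ contains the
conjugates of $b_i$, and $yx\in\wp K_c$ for every conjugate $y$ of $b_i$ and every root
$x$ of $f_c$''. This is a formula over $B_i$, since extensions of bounded degree are
uniformly interpretable. Every conjugate of $b$ is a sum of conjugates of the $b_i$,
$i\in J$. So $\bigwedge_{i\in J}\chi_i$ implies $\chi_u$.

The splitting fields of $f_{\psi(c)}$ and of $f_{\psi'(c)}$ over $F^*$ both equal $KF^*$.
The elements $\psi(z_{\gamma,j})$ and $\psi'(z'_\gamma)$ lie in $KF^*$, being fixed by its
absolute Galois group. The former show that $\chi_i\in\pp_i$ for $i\in J$. The latter show
that $b\psi'(x_1)-a\in\wp(KF^*)$. But $a\notin\wp(KF^*)$, because $KF^*/K$ is regular.
Hence $b\psi'(x_1)\notin\wp(KF^*)$, and $\neg\chi_u\in\pp_u$.
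\end{proof}

\begin{remark}
If $p>0$ and $F$ is $|E|^+$-saturated, choose $a,b\in\bigcap_nF^{p^n}$ algebraically
independent over $E$. The sets $E$, $\acl(E,a)$, $\acl(E,b)$ and $\acl(E,a+b)$ give a
non-distributive family. So the conclusion of Theorem \ref{main} holds for all families
in all models of $\Th(F)$ if and only if $p\nmid|\G(F)|$.
\end{remark}

\section{The strict order property}

Chatzidakis proved that NSOP$_n$, for $n\geq3$, passes from $S\G(F)$ to $F$, and asked
whether the same holds for the absence of the strict order property
\cite[Theorem 2.9, Question 2.14(1)]{Ch}. Our argument needs Corollary \ref{sun} only for
one or two sets.

\begin{thm}\label{sop}
Let $F$ be a PAC field. If $\Th(F)$ has the strict order property, then so does
$\Th(S\G(F))$.
\end{thm}

\begin{proof}
Assume that $F$ is sufficiently saturated and homogeneous, and let $<$ be a definable
strict partial order on tuples with an infinite chain. We begin as in the proof of
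\cite[Theorem 2.9]{Ch}. Take a long indiscernible chain, and use stability of $\Th(F^s)$
to absorb an initial segment into the base. This gives $E=\acl(E)$, over which $<$ is
defined, and a chain $a_0<a_1<\cdots$ which is indiscernible and SCF-independent over $E$.

Let $A=\acl(Ea_0)$ and $\qq=\tp(S\G(A)/S\G(E))$. A \emph{copy} is an $E^s$-embedding
$\varphi:A^s\to F^s$ whose restriction to $A$ is an elementary map of $F$. By (P4),
$S\varphi$ then realises $\qq$. Two copies $\varphi,\varphi'$ are \emph{independent} if
$\varphi(A)$ and $\varphi'(A)$ are SCF-independent over $E$.

Let $X$ be the set of types $\tp(S\varphi,S\varphi'/S\G(E))$, where $\varphi,\varphi'$ are
independent copies with $\varphi(a_0)<\varphi'(a_0)$. Define $Y$ in the same way, with
$\not<$ in place of $<$. The two sets may intersect. Both are closed: an ultraproduct of
pairs of independent copies is such a pair in an ultrapower of $F$, and $S\G$ commutes with
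ultraproducts. Applying Corollary \ref{sun} twice, with the single set $E$, shows that the
type of any pair of realisations of $\qq$ lies in $X\cup Y$.

Let $Z$ be the set of types of pairs $(S,S')$ for which there is $S_0$ such that $(S,S_0)$
and $(S_0,S')$ have their types in $X$. By compactness, $Z$ is closed.

\smallskip\noindent{\bf Claim}. $Z\cap Y=\emptyset$.

Otherwise there are independent copies $\varphi,\varphi'$ with
$\varphi(a_0)\not<\varphi'(a_0)$, and $S_0$ such that $(S\varphi,S_0)$ and $(S_0,S\varphi')$
have their types in $X$. By (P5), we may move the pairs of copies witnessing this so that
they become $(\varphi,\varphi_1)$ and $(\varphi_2,\varphi')$. Put $B_1=\varphi(A)$ and
$B_2=\varphi'(A)$. Then $B_1\cap B_2=E$, the set $\varphi_j(A)$ is SCF-independent from $B_j$
over $E$, and $S_0$ realises
\[ \tp(S\varphi_1/S\G(B_1))\cup\tp(S\varphi_2/S\G(B_2)). \]
By Corollary \ref{sun}, some $c$ realises
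$\tp(\varphi_1(a_0)/B_1)\cup\tp(\varphi_2(a_0)/B_2)$. Then $\varphi(a_0)<c<\varphi'(a_0)$,
which contradicts transitivity and proves the claim.

\smallskip
Choose a formula $\delta(\xi,\zeta)$ belonging to every type in $Z$ and to no type in $Y$. A
pair of realisations of $\qq$ satisfying $\delta$ has its type in $X$. So if $S,S_0,S'$
realise $\qq$, and $\delta(S,S_0)$ and $\delta(S_0,S')$ hold, then the type of $(S,S')$ is in
$Z$, and $\delta(S,S')$ holds. By compactness, $\delta$ is transitive on the set defined by
some formula of $\qq$.

Finally, take copies $\rho_n$ with $\rho_n(a_0)=a_n$. For $m<n$, the type of
$(S\rho_{2m},S\rho_{2n})$ is in $Z$, as witnessed by $S\rho_{2m+1}$, and the type of
$(S\rho_{2n},S\rho_{2m})$ is in $Y$. So $\delta$, together with equality, defines a preorder
with an infinite strictly increasing chain, on a definable set of finite tuples of $S\G(F)$.
\end{proof}

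\end{document}
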